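\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}

\title[Tight chromatic bounds for subtree overlap graphs]{A short proof of tight chromatic bounds\\for subtree overlap graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krawczyk and Walczak proved that subtree overlap graphs with $n$ vertices and fixed clique number $\omega$ have chromatic number $O((\log\log n)^{\binom{\omega}{2}})$, and that the maximum over the so-called clean ones is $\Theta((\log\log n)^{\omega-1})$.
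This gave the first string graphs of bounded clique number whose chromatic number grows faster than $\log\log n$.
We give a short direct proof of their theorem.
It uses no on-line games, and the only result it quotes is Dilworth's theorem.

The proof does not distinguish clean graphs from the others, so it yields the tight bound $O((\log\log n)^{\omega-1})$ for all subtree overlap graphs, as Krawczyk and Walczak conjectured.
\end{abstract}

\maketitle

\section{Introduction}

In several classes of geometrically represented graphs, a bound on the clique number does not bound the chromatic number, but it forces the chromatic number to grow very slowly with the size of the graph.
The known doubly logarithmic estimates of this kind were obtained by analyzing on-line coloring games.
We show that for overlap graphs of subtrees of a tree, working in the tree itself is both easier and more accurate.

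Graphs and families of sets are finite throughout.
The letters $n$, $\omega$ and $\chi$ stand for the number of vertices, the clique number and the chromatic number.
Constants hidden in $O_\omega$ and $\Theta_\omega$ may depend on $\omega$.

\subsection*{Overlap graphs and string graphs}

Two sets \emph{overlap} if they meet and neither contains the other.
The \emph{overlap graph} of a family has the members as vertices and the overlapping pairs as edges.
Families of subtrees of a tree give the \emph{subtree overlap graphs} of Gavril \cite{Gav00}.
Such a graph is \emph{clean} if the family can be chosen so that no member lies in the intersection of two overlapping members.
All subtree overlap graphs are \emph{string graphs}, that is, intersection graphs of curves in the plane.

When the tree is a path, $\chi$ is bounded by a function of $\omega$, as shown by Gyárfás \cite{Gya85}.
For general trees this fails.
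Burling's triangle-free graphs with $\chi=\Theta(\log\log n)$ \cite{Bur65}, which Pawlik et~al.\ \cite{PKK+14} represented by segments in the plane, are subtree overlap graphs \cite{KW17}.
Abrishami et~al.\ \cite{ABD+} proved that they and the cliques are the only causes of unbounded chromatic number in string graphs.
Krawczyk, Pawlik and Walczak \cite{KPW15} obtained the bound $O(\log\log n)$ for triangle-free overlap graphs of axis-parallel rectangles.

The work closest to ours is that of Krawczyk and Walczak.
Their theorem on subtree overlap graphs \cite[Theorem~1.2]{KW17} has three parts:
\begin{itemize}
\item the bound $\chi=O_\omega((\log\log n)^{\binom{\omega}{2}})$ in general,
\item the bound $\chi=O_\omega((\log\log n)^{\omega-1})$ in the clean case,
\item clean examples, and hence string graphs, with $\chi=\Theta_\omega((\log\log n)^{\omega-1})$.
\end{itemize}
They asked to close the gap between the two exponents and conjectured that $\omega-1$ is the right one.
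Their paper also contains results on interval filament graphs and rectangle overlap graphs, which we neither use nor reprove.

\subsection*{Results}

We prove all three parts, in the following stronger form.

\begin{theorem}
\label{thm:main}
Fix $\omega\geq 2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{item:upper} Subtree overlap graphs, clean or not, have $\chi=O_\omega((\log\log n)^{\omega-1})$.
\item\label{item:lower} For every large enough $n$, some clean subtree overlap graph with $n$ vertices and clique number $\omega$ has $\chi=\Theta_\omega((\log\log n)^{\omega-1})$.
This graph is a string graph.
\end{enumerate}
\end{theorem}

As $\omega-1\leq\binom{\omega}{2}$, statement \ref{item:upper} contains both upper bounds above.
To our knowledge, it is new for $\omega\geq 3$.
We deduce it by lowering the clique number one step at a time.
Call a vertex coloring \emph{$K_k$-free} if no $k$-clique is monochromatic.

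\begin{theorem}
\label{thm:free}
For $k,n\geq 2$, every subtree overlap graph with at most $n$ vertices and with $\omega\leq k$ has a $K_k$-free coloring with at most $2k+(2k)^{3k+1}(1+\log_2\log_2n)$ colors.
\end{theorem}

\subsection*{Methods}

The upper bounds in \cite{KW17} pass through a reduction to clean graphs, an axiomatic on-line game, a heavy-light decomposition, a bound for interval filament graphs based on theorems of Gyárfás \cite{Gya85} and Felsner \cite{Fel97}, and a multi-stage on-line algorithm.
Our proof has two steps.
Section~\ref{sec:support} shows that in a part of the tree with at most two exits, boundedly many colors suffice for the subtrees that form a $k$-clique with $k-1$ subtrees leaving that part.
Section~\ref{sec:coloring} cuts the tree into such parts in about $\log_2n$ rounds, and lets two rounds share a palette when their numbers are divisible by the same powers of~$2$.

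The tools have earlier sources.
Breadth-first search in overlap graphs goes back to Gyárfás \cite{Gya85}.
Our notion of support is modeled on the $k$-clique breadth-first search of \cite{KW17}, and the argument that the sets $w_i$ below are not nested follows \cite[Lemma~5.3]{KW17}.
The exchange between two antichains is of the kind used by Dilworth \cite{Dil60}.
Decompositions into parts with two exits are standard in data structures \cite{AHLT05}.
Assigning a set to the first separating point that it contains is familiar from circle graphs \cite{DM21}, and the use of powers of~$2$ imitates the usual coloring of shift graphs.

The construction in Section~\ref{sec:construction} rests on the recursive step of \cite[Section~8]{KW17}, which extends that of \cite{Bur65,PKK+14}.
Our contribution there is to perform the step directly on subtrees, with invariants that make cleanness automatic, and to organize the induction by Pascal's rule.
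No axioms need to be verified and no game scenarios counted.

\subsection*{Problems}

We have not optimized the dependence on $k$ in Theorem~\ref{thm:free}; can it be made polynomial?
Our argument also does not settle two other conjectures from \cite{KW17}: that for fixed $\omega$, rectangle overlap graphs have $\chi=O(\log\log n)$, and string graphs have $\chi$ at most polynomial in $\log\log n$.
The analogue of the latter for boxes in $\mathbb{R}^3$ was recently refuted by Tomon \cite{Tom26}.

\section{Subtrees supported from outside}
\label{sec:support}

We refer to the vertices of a tree $T$ as \emph{nodes} and identify a subtree with its non-empty set of nodes.
Cliques, colorings, $\omega$ and $\chi$ of a family are those of its overlap graph.
The definition of overlapping gives the following at once:
\begin{equation}
\label{eq:up}
\text{if $x$ overlaps $z$, $z\subseteq y$, and $x\not\subseteq y$, then $x$ overlaps $y$.}\tag{$*$}
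\end{equation}

In this section and the next, $k\geq 2$ and $\calF$ is a family of subtrees of $T$ with $\omega(\calF)\leq k$.
A \emph{piece} is a subtree $R$ of $T$ with at most two \emph{exits}, that is, edges of $T$ with exactly one end in $R$.
Given $R$, call a member of $\calF$ \emph{outer} if it is not contained in $R$.
A \emph{support} of a member $w\subseteq R$ is a clique of $k-1$ outer members that all overlap $w$.
Let $\calM(R)$ consist of the members of $\calF$ that are contained in $R$ and have a support.
Our aim here is the following bound.

\begin{lemma}
\label{lem:support}
Every piece $R$ satisfies $\chi(\calM(R))\leq(2k)^{3k+1}$.
\end{lemma}

We prove it by iterating a breadth-first search, one round of which is described next.

\begin{lemma}
\label{lem:bfs}
If $\calM\subseteq\calF$ and $\chi(\calM)>2$, then there are $\calM'\subseteq\calM$ and $y\in\calM'$ such that $\chi(\calM')\geq\chi(\calM)/(2k)$, and every $z\in\calM'$ is contained in $y$ and meets a member of $\calM$ that overlaps $y$.
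\end{lemma}

\begin{proof}
We may assume that the overlap graph of $\calM$ is connected.
Fix an inclusion-maximal $s\in\calM$, and let $\calL_d$ consist of the members at distance $d$ from $s$.
Layers of equal parity can share colors, so $\chi(\calL_d)\geq\chi(\calM)/2>1$ for some $d$.
In particular, $d\geq 1$.

No node lies in more than $k$ inclusion-maximal members of $\calL_d$, since those through one node form a clique.
Root $T$, and scan these maximal members in order of distance from the root.
All earlier ones that meet the current one contain its top node, so we can distribute them greedily into $k$ classes of pairwise disjoint sets.
Subtrees lying in different sets of one class can share colors.
Hence, for some maximal $y\in\calL_d$, the family $\calM'=\{z\in\calL_d\colon z\subseteq y\}$ has $\chi(\calM')\geq\chi(\calL_d)/k$.

For $z\in\calM'$, take a shortest path $s=x_0,\ldots,x_d=z$ in the overlap graph of $\calM$.
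As $s\not\subseteq y$, there is $j<d$ with $x_j\not\subseteq y$ and $x_{j+1}\subseteq y$.
By \eqref{eq:up}, $x_j$ overlaps $y$.
Since $y\in\calL_d$, this forces $j=d-1$, so $x_j$ meets $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Let $m=3k+1$, and suppose that $\chi(\calM(R))>(2k)^m$.
We will find a $(k+1)$-clique.
Starting from $\calM_0=\calM(R)$, apply Lemma~\ref{lem:bfs} $m$ times to obtain families $\calM_1\supseteq\cdots\supseteq\calM_m$ and members $y_i\in\calM_i$.
Put $y_0=R$ and $z=y_m$.
Then $y_0\supseteq y_1\supseteq\cdots\supseteq y_m$, and for $1\leq i\leq m$, since $z\in\calM_i$, there is $w_i\in\calM_{i-1}$ such that
\[
w_i\subseteq y_{i-1},\qquad\text{$w_i$ overlaps $y_i$},\qquad\text{$w_i$ meets $z$}.
\]

\emph{Choosing an index.}
No two of $w_1,\ldots,w_m$ are nested or equal.
Indeed, if $i<j$, then $w_j\subseteq y_i$, so $w_i\not\subseteq w_j$.
If we had $w_j\subseteq w_i$, then by \eqref{eq:up}, a support of $w_j$ would form a $(k+1)$-clique with $w_i$ and $y_i$.
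Thus every node lies in $w_i$ for at most $k$ indices $i$.
For each exit of $R$, call the node of $z$ nearest to it a \emph{gate}.
Then $w_i$ contains a gate for at most $2k$ indices $i$.

Let $\calD_i$ consist of the outer members that contain $z$ but do not contain $y_i$.
We have $\calD_0\supseteq\cdots\supseteq\calD_m$, so $\omega(\calD_i)<\omega(\calD_{i-1})$ for at most $k$ indices $i$.
As $m>3k$, we can fix $i\geq 1$ such that $w_i$ contains no gate and $\omega(\calD_i)=\omega(\calD_{i-1})$.
Let $\calA$ be a support of $w_i$, and let $\calQ$ be a maximum clique of $\calD_i$, possibly empty.
It is also a maximum clique of $\calD_{i-1}$.

Every $a\in\calA$ meets $z$.
Indeed, $a$ contains both ends of an exit and the subtree $a\cup w_i$ meets $z$, so $a\cup w_i$ contains a gate, which must lie in $a$.
Consequently, any two members of $\calA\cup\calQ$ meet, and every antichain in $\calA\cup\calQ$ under inclusion is a clique.

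\emph{Exchanging members.}
Define
\begin{align*}
\calA^+&=\{a\in\calA\colon a\supseteq q\text{ for some }q\in\calQ\},&\calA'&=(\calA\setminus\calA^+)\cup\calQ^-,\\
\calQ^-&=\{q\in\calQ\colon q\subseteq a\text{ for some }a\in\calA\},&\calQ'&=(\calQ\setminus\calQ^-)\cup\calA^+.
\end{align*}
Let $a\in\calA\setminus\calA^+$ and $q\in\calQ^-$.
Then $q\not\subseteq a$ by the definition of $\calA^+$, and $a\subsetneq q$ is impossible because $q$ lies in a member of the antichain $\calA$.
So the union defining $\calA'$ is disjoint, and $\calA'$ is an antichain.
The same holds for $\calQ'$ by symmetry.
Thus $\calA'$ and $\calQ'$ are cliques with $|\calA'|+|\calQ'|=|\calA|+|\calQ|$.

A member of $\calA$ does not contain $w_i$, so it does not contain $y_{i-1}$.
Hence it belongs to $\calD_{i-1}$ whenever it contains $z$.
In particular, $\calQ'\subseteq\calD_{i-1}$.
This gives $|\calQ'|\leq|\calQ|$ and therefore $|\calA'|\geq k-1$.

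Let $x\in\calA'$.
It meets both $w_i$ and $y_i$ and, being outer, is contained in neither.
It lies in a member of $\calA$, so it does not contain $w_i$.
Suppose it contains $y_i$.
Then it lies in no member of $\calQ$.
In particular, $x\in\calA\setminus\calA^+$, so it contains no member of $\calQ$ either, and $\calQ\cup\{x\}$ is a clique of $\calD_{i-1}$ larger than $\calQ$.
This is impossible, so $x$ overlaps both $w_i$ and $y_i$.
We conclude that $\calA'\cup\{w_i,y_i\}$ is a clique of size at least $k+1$, a contradiction.
\end{proof}

\section{Coloring subtree overlap graphs}
\label{sec:coloring}

We now prove Theorem~\ref{thm:free} and Theorem~\ref{thm:main}~\ref{item:upper}.
The pieces to which we apply Lemma~\ref{lem:support} come from a variant of centroid decomposition.

\begin{lemma}
\label{lem:split}
From every piece $R$, one or two nodes can be deleted so that each remaining component is a piece containing at most half of the members of $\calF$ contained in $R$.
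\end{lemma}

\begin{proof}
For each member contained in $R$, put a mark on one of its nodes.
Let $c\in R$ minimize the sum of distances to the marks.
No component of $R-c$ carries more than half of the marks, since moving $c$ one step into it would decrease the sum.

Let $a$ and $b$ be the ends in $R$ of the two exits, taking any node of $R$ for a missing exit.
Let $t$ be the node common to the three paths joining $a$, $b$ and $c$ in pairs.
Delete $c$ and $t$.
A remaining component has at most one exit leading to $t$.
Any other exit is the old exit at $a$, the old exit at $b$, or an edge to $c\neq t$.
At most one of these occurs, because each component of $R-t$ contains at most one term of the triple $(a,b,c)$.
\end{proof}

We also need Dilworth's theorem \cite{Dil50}: a finite partial order with no antichain of size $k+1$ can be partitioned into at most $k$ chains.
Applied to inclusion, it shows that the members of $\calF$ through any one node can be properly colored with $k$ colors.

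For an integer $g\geq 1$, let $\nu(g)$ be the exponent of the largest power of $2$ dividing $g$.
Between two integers with the same value of $\nu$ lies one with a larger value.
Hence, on a finite non-empty interval of positive integers, $\nu$ attains its maximum exactly once.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $|\calF|\leq n$.
Declare $T$ to be the only piece of \emph{generation} $0$, and obtain generation $g+1$ by applying Lemma~\ref{lem:split} to every piece of generation $g$.
The pieces of one generation are pairwise disjoint.
For $y\in\calF$, let the \emph{depth} $d(y)$ be the last generation in which some piece contains $y$.
Then $d(y)\leq\log_2n$.

A member of depth $g$ contains one of the at most two nodes deleted from its piece of generation $g$.
Thus Dilworth's theorem gives a coloring $\alpha$ of $\calF$ with $2k$ colors in which overlapping members of equal depth have different colors.
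For every piece $R$, Lemma~\ref{lem:support} gives a proper coloring $\beta_R$ of $\calM(R)$ with colors $1,\ldots,(2k)^{3k+1}$.

For $y\in\calF$, let
\[
I(y)=\{g\in\{1,\ldots,d(y)\}\colon\text{$y$ forms a $k$-clique with $k-1$ members of depth less than $g$}\}.
\]
If $I(y)$ is empty, give $y$ the color $\alpha(y)$.
Otherwise, $I(y)$ is an interval ending at $d(y)$.
In that case, let $g(y)$ maximize $\nu$ on $I(y)$, and let $R$ be the piece of generation $g(y)$ containing $y$.
Members of depth less than $g(y)$ are not contained in $R$, so $y\in\calM(R)$.
Give $y$ the pair $(\nu(g(y)),\beta_R(y))$ as its color.
Since $0\leq\nu(g(y))\leq\log_2\log_2n$, the number of colors is as claimed.

Suppose that some $k$-clique is monochromatic.
Let $y$ be a deepest member of it, and let $z$ be a deepest one among the rest.
The clique itself shows that
\[
\{g\colon d(z)<g\leq d(y)\}\subseteq I(y).
\]
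If the common color comes from $\alpha$, then $I(y)=\emptyset$, so $d(y)=d(z)$, contrary to the choice of $\alpha$.
Otherwise, $I(y)$ and $I(z)$ are non-empty intervals ending at $d(y)$ and $d(z)$, and the inclusion above implies that their union is an interval.
As $\nu(g(y))=\nu(g(z))$, both $g(y)$ and $g(z)$ maximize $\nu$ on this union, so $g(y)=g(z)$.
Since $y$ and $z$ meet, they lie in the same piece $R$ of that generation.
Then $\beta_R(y)\neq\beta_R(z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{item:upper}]
Theorem~\ref{thm:free} splits the graph into $O_\omega(\log\log n)$ subtree overlap graphs with clique number at most $\omega-1$.
Repeat this in each part.
After $\omega-1$ rounds, we have $O_\omega((\log\log n)^{\omega-1})$ independent sets.
\end{proof}

\section{Clean families that need many colors}
\label{sec:construction}

It remains to prove Theorem~\ref{thm:main}~\ref{item:lower}.
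Trees are now rooted, and a \emph{leaf} is a node without children.
Write $\calF(p)$ for the family of members of $\calF$ containing a node $p$.
A \emph{$k$-gadget} is a tree $T$ with a family $\calF$ of its subtrees such that
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{item:G1} $\omega(\calF)\leq k$,
\item\label{item:G2} every member contains a leaf and a non-leaf of $T$,
\item\label{item:G3} $\calF(p)$ is a chain under inclusion for every leaf $p$.
\end{enumerate}
The overlap graph of a gadget is clean, because two members containing a third one share a leaf and so are nested.
The \emph{size} of the gadget is $\max(|T|,|\calF|)$.
It \emph{forces} a real number $c$ if every proper coloring of $\calF$ uses at least $c$ colors on $\calF(p)$ for some leaf $p$.

\begin{lemma}
\label{lem:step}
Suppose that a $k$-gadget $(T,\calF)$ forces $a$, a $(k-1)$-gadget $(T',\calF')$ forces $b$, and both have size less than an integer $N$.
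Then some $k$-gadget of size less than $N^3$ forces $a+b/2$.
\end{lemma}

\begin{proof}
Below each leaf $p$ of $T$, attach a copy $(T_p,\calF_p)$ of $(T,\calF)$, making its root a child of $p$.
Give each leaf $q$ of each $T_p$ two children: a new leaf $q^*$ and the root of a copy $(T'_q,\calF'_q)$ of $(T',\calF')$.
For all such $p$ and $q$, enlarge the members as follows, keeping their names:
\begin{itemize}
\item add all descendants of $p$ to every member of $\calF(p)$,
\item add $q^*$ and all non-leaves of $T'_q$ to every member of $\calF_p(q)$.
\end{itemize}
The enlarged sets are subtrees.
The new family is the union of $\calF$, all $\calF_p$ and all $\calF'_q$.
With $s=N-1$, there are at most $s+s^2+s^2(1+s)<N^3$ nodes, and the same bound holds for members.
Condition \ref{item:G2} is clear.

Within one copy, inclusion and disjointness are unchanged, since each added node goes exactly to the members containing a certain old node.
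Members of different copies are disjoint, with two exceptions.
First, the members of $\calF(p)$ contain all members of the copies below $p$.
Second, each member of $\calF_p(q)$ overlaps each member of $\calF'_q$: by \ref{item:G2}, they share a non-leaf of $T'_q$ and only the latter contains a leaf of $T'_q$, while only the former contains $q^*$.

A clique that is not confined to one copy therefore consists of a clique of some $\calF'_q$ and one member of the chain $\calF_p(q)$.
This gives \ref{item:G1}.
The leaves of the new tree are the nodes $q^*$ and the leaves $r$ of the trees $T'_q$.
The members through them form the chains
\[
\calF(p)\cup\calF_p(q)\qquad\text{and}\qquad\calF(p)\cup\calF'_q(r),
\]
respectively, which gives \ref{item:G3}.

Given a proper coloring, choose $p$, then $q$ in $T_p$, then $r$ in $T'_q$, so that the sets $C_1$, $C_2$, $C_3$ of colors on $\calF(p)$, $\calF_p(q)$, $\calF'_q(r)$ have sizes at least $a$, $a$, $b$.
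By the second exception above, $C_2\cap C_3=\emptyset$.
Hence
\[
|C_1\cup C_2|+|C_1\cup C_3|=|C_1|+|C_1\cup C_2\cup C_3|\geq 2a+b,
\]
and one of the two displayed chains has at least $a+b/2$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{item:lower}]
For all $k\geq 1$ and $m\geq 0$, there is a $k$-gadget of size less than $3^{3^m}$ that forces $2^{1-k}\binom{m}{k-1}$.
If $k=1$ or $m=0$, take a two-node tree $T$ with $\calF=\{T\}$.
The other cases follow by induction on $m$ from Lemma~\ref{lem:step}, because
\[
2^{1-k}\binom{m-1}{k-1}+\frac12\cdot 2^{2-k}\binom{m-1}{k-2}=2^{1-k}\binom{m}{k-1}.
\]

Take $k=\omega$ and $m=\lfloor\log_3\log_3n\rfloor$, and add one-node members on new nodes until there are exactly $n$ members.
The overlap graph is clean, has clique number at most $\omega$, and has $\chi=\Omega_\omega((\log\log n)^{\omega-1})$.
By statement \ref{item:upper}, this is the exact order of $\chi$, and for large $n$ the clique number cannot be less than $\omega$.

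Finally, we recall the standard representation by curves.
Draw the tree in the plane with non-crossing straight edges.
For small $\varepsilon>0$, the closed $\varepsilon|x|$-neighborhood of the drawing of each member $x$ is a topological disc.
Disjoint members give disjoint discs, nested members give one disc in the interior of the other, and overlapping members give overlapping discs.
So two boundary curves meet exactly when the members overlap, and the graph is a string graph.
\end{proof}

\end{document}
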